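# Generation of squeezed Fock states with few photon-number measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Photon counting on a Gaussian state yields the exact $n$-th squeezed Fock state with probability at most $n^n/(n+1)^{n+1}\approx 1/(en)$. We study how this changes when Gaussian operations may depend on earlier outcomes. We give a scheme with $k$ photon-number measurements that generates the exact state with probability at least $\frac1{13}(n+1)^{-2^{1-k}}$. It reaches probability $1-\varepsilon$ with $\log_2\log_2(n+1)+O(\ln(2/\varepsilon))$ measurements. We also prove a converse for all adaptive Gaussian schemes, with any number of modes, unlimited squeezing and homodyne feed-forward. If the detectors resolve up to $E$ photons, the product of probability and fidelity is at most $(4+\ln E)\,n^{-2^{-Ck^2}}$, where $C$ is an absolute constant. The least number of measurements is therefore $(\log\log n)^{\Theta(1)}$. It is $\Theta(\log\log n)$ for schemes that store one squeezed Fock state between measurements.

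## I. Introduction

Gaussian operations on light are deterministic, but they cannot create non-Gaussian states. The missing element is usually a photon-number measurement, which we call a *count*. Among the states that counts can produce exactly are the squeezed Fock (SF) states $\hat S(r)|n\rangle$. They have been proposed for error correction [1] and as a resource for cat and Gottesman–Kitaev–Preskill states [2].

Korolev, Bashmakova, Tagantsev and Golubeva [3] identified the two-mode Gaussian states in which the detection of $n$ photons in one mode leaves the $n$-th SF state in the other. The largest probability of this event is

$$
P_1(n)=\frac{n^n}{(n+1)^{n+1}}. \tag{1}
$$

Korolev and Silin [4] obtained the same value in a multimode extension. Fiurášek and Kuchař [5] developed methods for maximizing heralding probabilities in fixed Gaussian circuits.

No fixed circuit can exceed (1) for a prescribed SF state. The averaged output $\hat\rho$ of such a circuit is Gaussian, and the robustness of non-Gaussianity computed by Turner, Guta and Adesso [6] shows that $\hat\rho\ge P|n\rangle\langle n|$ forces $P\le P_1(n)$.

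Feed-forward removes this limit at the price of more counts. Switching between independent sources [7] needs of order $n$ of them. Photons can also be accumulated by repeated down-conversion [8–10], and McCusker and Kwiat [9] allowed the gain to be retuned on every pass. Švarc *et al.* [11] removed photons with adaptively tuned beam splitters, and Motes *et al.* [12] fused smaller Fock states. Corrections of both signs have been used in cavity feedback [13]. Recent proposals with nonlinear cavity operations use logarithmically many parity measurements [14] or circuits of depth $n^{1/4}$ [15].

These works leave two questions open. How few counts suffice to generate a prescribed SF state exactly and almost surely? Could a fixed number of counts suffice for all $n$, if the Gaussian part of the scheme is unrestricted?

We show that $\log_2\log_2 n+O(1)$ counts suffice. The elementary steps of the scheme are those of Refs. [8, 9, 11]. What is new is a control rule under which each count replaces the error in the photon number by roughly its square root, together with a proof of this rate. We then answer the second question in the negative, even for approximate generation. To our knowledge, no lower bound that grows with $n$ was known for unrestricted adaptive schemes.

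## II. Generation of squeezed Fock states with feed-forward

Fix $n\ge1$. The scheme stores one mode in a known Fock state $|m\rangle$, initially the vacuum. In each step this mode is coupled to a vacuum ancilla, and the ancilla is counted.

If $m<n$, the coupling is a two-mode squeezer with gain $1/p$. Up to phases,

$$
|m,0\rangle\mapsto\sum_{d\ge0}\sqrt{\tbinom{m+d}{d}p^{m+1}(1-p)^d}\;|m+d,d\rangle,\qquad p=\frac{m+1}{n+1}. \tag{2}
$$

If $m>n$, it is a beam splitter with power transmission $t$:

$$
|m,0\rangle\mapsto\sum_{d=0}^m\sqrt{\tbinom{m}{d}t^{m-d}(1-t)^d}\;|m-d,d\rangle,\qquad t=\frac nm. \tag{3}
$$

If $m=n$, the squeezer $\hat S(r)$ is applied and the state is released. Every released state is exactly the required SF state, and the probability of release does not depend on $r$.

The outcome $d$ leaves the known Fock state $|m'\rangle$ with $m'=m\pm d$. The stored numbers $m_0=0,m_1,m_2,\dots$ thus form a Markov chain that is absorbed at $n$. The distributions in (2) and (3) are negative binomial and binomial. In both cases $m'$ has mean $n$, and its variance is

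$$
\sigma^2(m)=\begin{cases}(n-m)(n+1)/(m+1),& m\le n,\\ (m-n)\,n/m,& m\ge n.\end{cases} \tag{4}
$$

The first step is the optimal scheme of Ref. [3] with $r=0$.

## III. Probability of generation

Let $P_k(n)$ be the probability that $m_k=n$.

**Theorem 1.** *For all $n,k\ge1$,*

$$
P_k(n)\ge\frac1{1+12\,(n+1)^{2^{1-k}}}. \tag{5}
$$

*For $0<\varepsilon<1$, one has $P_k(n)\ge1-\varepsilon$ whenever*

$$
k\ge\lceil\log_2\log_2(n+1)\rceil+\lceil15\ln(2/\varepsilon)\rceil. \tag{6}
$$

*Proof.* We first bound the probability $h(m)$ of reaching $n$ in one step. Put $\omega_a=a^ae^{-a}/a!$. Equations (2) and (3) give

$$
h(m)=p\,\frac{\omega_{m+1}\,\omega_{n-m}}{\omega_{n+1}}\quad(m<n),\qquad h(m)=\frac{\omega_n\,\omega_{m-n}}{\omega_m}\quad(m>n). \tag{7}
$$

Stirling's bounds read $1/(e\sqrt a)\le\omega_a\le1/\sqrt{2\pi a}$ for $a\ge1$. In both cases they yield

$$
h(m)\ge\frac{\sqrt{2\pi}}{e^2\sigma(m)}\ge\frac1{3\sigma(m)}\qquad(m\ne n). \tag{8}
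$$

Next we show that

$$
\mathbb E[\sigma(m')\mid m]\le2\sqrt{\sigma(m)}. \tag{9}
$$

By (4), $\sigma^2(m')\le|m'-n|(n+1)/(m'+1)$. The Cauchy–Schwarz inequality and $\mathbb E|m'-n|\le\sigma(m)$ give

$$
\big(\mathbb E\,\sigma(m')\big)^2\le\sigma(m)\;\mathbb E\,\frac{n+1}{m'+1}.
$$

For $m>n$, summing the binomial distribution gives $\mathbb E\,(m'+1)^{-1}\le1/[(m+1)t]\le1/n$. For $1\le m<n$, summing the negative binomial distribution gives $\mathbb E\,(m')^{-1}=p/m\le2/(n+1)$. In both cases the last factor above is at most 2, and (9) follows. The case $m=n$ is trivial.

For $m=0$, each value of $m'$ has probability at most $1/(n+1)$. The values $m'>n$ have total probability at most $1/e$ and satisfy $\sigma(m')\le\sqrt n$. For the values $m'=l-1<n$ we use

$$
\sum_{l=1}^n\sqrt{\frac{n+1-l}{l}}=\frac{n+1}2\sum_{l=1}^n\frac1{\sqrt{l(n+1-l)}}\le(n+1)\arcsin\frac n{n+1}\le\frac{\pi n}2 .
$$

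Here the terms $l$ and $n+1-l$ were paired, and the sum of a convex function was bounded by its integral over $[\frac12,n+\frac12]$. Hence $\mathbb E\,\sigma(m')\le(\pi/2+1/e)\sqrt n\le2\sqrt{\sigma(0)}$, which completes the proof of (9).

Iterating (9) with Jensen's inequality, starting from $\sigma(0)\le n+1$, gives

$$
\mathbb E\,\sigma(m_j)\le4\,(n+1)^{2^{-j}}. \tag{10}
$$

By (8), $h\ge1/(1+3\sigma)$ at every $m$, including $m=n$. Jensen's inequality then gives $P_k=\mathbb E\,h(m_{k-1})\ge1/[1+3\,\mathbb E\,\sigma(m_{k-1})]$, and (5) follows.

To prove (6), set $V(n)=0$ and $V(m)=\sigma(m)+48$ for $m\ne n$. For $m\neq n$, Eqs. (8) and (9) and the inequality $2\sqrt\sigma\le\sigma/2+2$ give

$$
\mathbb E[V(m')\mid m]\le\frac\sigma2+50-\frac{16}\sigma\le\frac{14}{15}V(m).
$$

The last step holds because $13\sigma/30+16/\sigma\ge2\sqrt{208/30}>5.2$.

At $j_0=\lceil\log_2\log_2(n+1)\rceil$, Eq. (10) gives $\mathbb E\,V(m_{j_0})\le56$. Therefore $1-P_{j_0+l}\le\frac{56}{48}e^{-l/15}$, which proves (6). ∎

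The scheme needs only moderate detector resolution. Since $\sigma\le n+1$, every count and every stored number has mean at most $n+1$. The probability that any of them exceeds $E$ is at most $2k(n+1)/E$.

## IV. Limit on the probability for arbitrary schemes

A *general scheme* starts from the vacuum in any finite number of modes and performs finitely many steps. A step is a Gaussian unitary, a homodyne or heterodyne measurement, the discarding of a mode, or a count. A measured mode is absorbed. Each step may depend on the whole previous record and on classical randomness. This model includes displacements, switches, memories, Gaussian noise and inefficient detectors.

Suppose the scheme makes at most $k$ counts and accepts only runs in which every count is at most $E$, where $E\ge n$. Its target is $\hat U|n\rangle$, where the Gaussian unitary $\hat U$ may depend on the record. Let $\Pi$ be the acceptance probability multiplied by the mean fidelity of the accepted outputs.

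A *ladder scheme* is a general scheme made of $k$ stages, each containing one count and arbitrary Gaussian steps. Each stage either aborts or passes on a single mode in a state $\hat U'|m\rangle$, where $m\le E$ and the Gaussian unitary $\hat U'$ are known from the record. The scheme of Sec. II, aborted on overflow, is of this type.

**Theorem 2.** *Let $L=4+\ln E$. There is an absolute constant $C$ such that, for all $n,k\ge1$,*

$$
\Pi\le L\,n^{-2^{-Ck^2}}\quad\text{for every general scheme}, \tag{11}
$$

$$
\Pi\le L\,n^{-2^{-Ck}}\quad\text{for every ladder scheme}. \tag{12}
$$

The proof rests on the following fact. A count can be predictable only if it is tied to the earlier counts by an approximate integer relation, as the two counts of a twin beam are. Throughout, the constants implied by $O(\cdot)$ are absolute.

**Lemma 1.** *There are exponents $\alpha_j=2^{O(j)}$ with the following property. Let $|\psi\rangle$ be a pure Gaussian state of $j$ modes, let $M\in\{0,\dots,E\}^j$, and let $T\ge L$. Suppose that no $u\in\mathbb Z^j$ satisfies*

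$$
u_j\ne0,\qquad\max_l|u_l|\le T^{\alpha_j},\qquad|u\cdot M|\le T^{\alpha_j}. \tag{13}
$$

*Then*

$$
|\langle M|\psi\rangle|^2\le\frac1T\Big[\sum_{d\ge0}|\langle M_1,\dots,M_{j-1},d|\psi\rangle|^2+(E+1)^{-j}\Big]. \tag{14}
$$

Lemma 1 is proved in Appendices A and B. We use it to eliminate the counts $M_1,M_2,\dots$ of a scheme one at a time, starting from the last.

Let $A_j(X)$ be the event that $M_1,\dots,M_j\le E$ and

$$
|w_0n+w_1M_1+\dots+w_jM_j|\le X \tag{15}
$$

for some integers $w_0,\dots,w_j$ of modulus at most $X$ with $w_0\ne0$.

**Lemma 2.** *Put $\gamma_j=2+(2j+6)\alpha_j$. For every general scheme and every $X\ge L$,*

$$
\Pr\big[A_j(X)\setminus A_{j-1}(X^{\gamma_j})\big]\le1/X. \tag{16}
$$

*For $j\ge2$, this also holds conditionally on any value of $M_1$ that has probability at least $(E+1)^{-2}$.*

*Proof.* The event depends only on the first $j$ counts. We may therefore stop at the $j$-th count and heterodyne all other remaining modes, including the discarded ones. Let $\beta$ collect all Gaussian outcomes and classical random choices.

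For a fixed string $\mathbf m$ of $j-1$ counts, consider a modified scheme. It sets the counted modes aside unmeasured and feeds the entries of $\mathbf m$ to the controller. This scheme contains only Gaussian steps. It produces $\beta$ with some probability law $\mu_{\mathbf m}$ and leaves the $j$ retained modes in a pure Gaussian state $\psi_{\mathbf m,\beta}$.

Projections on the retained modes commute with all later steps. The joint law of $\mathbf m$, $\beta$ and $M_j=d$ in the unmodified scheme is therefore

$$
\mu_{\mathbf m}(\mathrm d\beta)\,|\langle\mathbf m,d|\psi_{\mathbf m,\beta}\rangle|^2. \tag{17}
$$

On the event in (16), the relation (15) must have $w_j\ne0$. Given $\mathbf m$, this leaves at most $b=(2X+1)^{j+2}$ values of $M_j$. Take $T=2bX$, so that $L\le T\le X^{2j+6}$.

On the same event, no vector $u$ satisfies (13). Otherwise the coefficients $u_jw_l-w_ju_l$, with $u_0=0$, would give a relation without $M_j$ in which $n$ has the coefficient $u_jw_0\ne0$. Its coefficients and its value would be bounded by $2XT^{\alpha_j}\le X^{\gamma_j}$, so $A_{j-1}(X^{\gamma_j})$ would hold.

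We may thus insert (14) into (17). The probability in (16) is at most

$$
\frac bT\sum_{\mathbf m\in\{0,\dots,E\}^{j-1}}\big[\Pr(\mathbf m)+(E+1)^{-j}\big]\le\frac{2b}T=\frac1X .
$$

If the first entry of $\mathbf m$ is fixed to $m$, the sum is at most $\Pr(M_1=m)+(E+1)^{-2}\le2\Pr(M_1=m)$. This gives the conditional statement. ∎

*Proof of Theorem 2.* Pad the scheme with counts of vacuum modes so that it always makes $k$ counts. Then apply $\hat U^\dagger$ to the output and count it. The event that the run is accepted and $M_{k+1}=n$ has probability $\Pi$, and it implies $A_{k+1}(X)$.

Apply (16) for $j=k+1,\dots,1$, raising the threshold to the power $\gamma_j$ each time. Since $\gamma_j\ge2$, the errors sum to at most $2/X$. We arrive at $A_0(X^\Gamma)$ with $\Gamma=\gamma_1\cdots\gamma_{k+1}=2^{O(k^2)}$. This event is empty if $X^\Gamma<n$.

Choose $X=n^{1/(2\Gamma)}$. If $X\ge L$, we obtain $\Pi\le2/X\le L/X$. If $X<L$, the bound $\Pi\le L/X$ is trivial. This proves (11).

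For a ladder scheme, let $m_j$ be the number stored after stage $j$, with $m_0=0$. Let $m_{k+1}$ be the final count of the output. Let $B_j(X)$ be the event that no abort or overflow has occurred so far and that $|w_0n+w_1m_j|\le X$ for some integers $w_0\ne0$ and $w_1$ of modulus at most $X$.

Fix a record before stage $j$ without abort or overflow, with $m_{j-1}=m$. Form an auxiliary scheme with three counts:

1. Herald $|m\rangle$ from a twin beam, with probability $m^m/(m+1)^{m+1}\ge(E+1)^{-2}$.
2. Apply the known Gaussian unitary and run stage $j$. For $j=k+1$, count a vacuum mode in place of the stage.
3. Undo the new known Gaussian unitary ($\hat U$ if $j=k+1$) and count the stored mode.

Conditionally on $M_1=m$, the third count reproduces $m_j$. The event $B_j$ implies $A_3$, and $A_1$ coincides with $B_{j-1}$. Two applications of Lemma 2 give

$$
\Pr\big[B_j(X)\setminus B_{j-1}(X^{\gamma_2\gamma_3})\big]\le2/X .
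$$

We iterate as before, now with $\Gamma=(\gamma_2\gamma_3)^{k+1}$ and total error at most $4/X\le L/X$. This proves (12). ∎

## V. Application of the general results

Fix $0<\Pi_0<1$, and let $k_{\min}(n)$ be the least number of counts that achieves $\Pi\ge\Pi_0$. Let the resolution lie anywhere in the range $n^2\le E\le\exp(e^{\sqrt{\ln n}})$.

Equation (11) requires $2^{Ck^2}\ge\ln n/\ln(L/\Pi_0)$, and the right-hand side is at least $\frac12\sqrt{\ln n}$ for large $n$. Together with Theorem 1 and the overflow estimate that follows it, this gives, for large $n$,

$$
c\sqrt{\ln\ln n}\le k_{\min}(n)\le\log_2\log_2n+c'. \tag{18}
$$

Here $c>0$ is absolute and $c'$ depends only on $\Pi_0$. For ladder schemes, Eq. (12) raises the lower bound to $c\ln\ln n$. The scheme of Sec. II is therefore optimal in that class up to a constant factor.

A gain over (1) appears already with one tunable beam splitter. Use a twin beam of gain $G$ for the first count, which corresponds to $a=2G-1$ in the notation of Ref. [3]. If the outcome exceeds $n$, apply step (3) once.

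Since $\omega_a$ decreases with $a$, Eq. (7) gives $h(m)\ge\omega_n$ for all $m\ge n$. The success probability is thus at least

$$
(1-1/G)^n\,\frac{n^ne^{-n}}{n!}. \tag{19}
$$

For $G=10(n+1)$ this exceeds $0.9\,\omega_n\approx0.9/\sqrt{2\pi n}$. Table I evaluates the two closed formulas.

| $n$ | 1 | 2 | 10 | 100 |
|---|---|---|---|---|
| Optimum without feed-forward, Eq. (1) | 25% | 14.8% | 3.5% | 0.37% |
| Two counts, lower bound $0.9\,\omega_n$ | 33% | 24% | 11% | 3.5% |

*Table I. Probability of generating the exact $n$-th SF state.*

## VI. Conclusion

With feed-forward, each additional count halves the exponent in the $1/n$ law for exact SF state generation. A doubly logarithmic number of counts makes the generation nearly deterministic. For any fixed number of counts and polynomial detector resolution, the product of probability and fidelity decays as a power of $n$, whatever Gaussian resources are used.

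Theorem 1 assumes ideal detectors and lossless storage. Theorem 2 also covers noisy Gaussian devices, but its constant is large, so it is informative only asymptotically. The two bounds match up to a constant factor for ladder schemes. For general schemes, the gap between $\sqrt{\log\log n}$ and $\log\log n$ in (18) remains open.

## Appendix A: Almost stationary points

Let $Q$ be a quadratic polynomial on $\mathbb C^j$ whose Hessian has only nonzero principal minors. For $M\in\mathbb Z^j$, put

$$
g_l(\tau)=\tau_l\,\partial_lQ(\tau)-M_l,\qquad D=2^j .
$$

The quadratic parts of the $g_l$ have no common nonzero root, because the support of such a root would index a singular principal submatrix. Hence $g:\mathbb C^j\to\mathbb C^j$ is proper and has finite fibers. By Bézout's theorem, it has at most $D$ zeros.

**Lemma 3.** *Let $\Lambda\ge1$ and $0<\theta\le1$. Suppose that no $u\in\mathbb Z^j$ satisfies*

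$$
u_j\ne0,\qquad\max_l|u_l|\le10D^2,\qquad|u\cdot M|\le\Lambda\,(D/\theta)^{66D^3}. \tag{A1}
$$

*Let $\tau^*$ have nonzero coordinates and satisfy $\max_l|g_l(\tau^*)|\le\Lambda$. Then $\arg\tau_j^*$ is within $\theta$ of $\arg\tau_j^0$ for some zero $\tau^0$ of $g$ with $\tau^0_j\ne0$.*

*Proof.* **An algebraic curve.** Put $y=g(\tau^*)$. The equations $g(\tau)=sy$ define a curve in $\mathbb C^{j+1}$ of degree at most $D$, and $s$ is nonconstant on each component. Let $\Sigma$ be the compact Riemann surface of a component through $(s,\tau)=(1,\tau^*)$.

On $\Sigma$, the functions $s$ and $\tau_l$ are meromorphic of degree at most $D$. No $\tau_l$ vanishes identically. By properness, the $\tau_l$ have poles only where $s=\infty$.

The genus of $\Sigma$ is at most $(D-1)(D-2)/2$. By the Riemann–Hurwitz formula, $s$ has at most $D^2$ ramification points. The $\tau_l$ have at most $jD\le D^2$ zeros in total. Call the values of $s$ at these points exceptional. There are at most $2D^2$ of them.

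Set $\eta=\theta/(300D^3)$ and $\ell=1+D\ln(1/\eta)$. Consider the $2D^2+1$ disjoint annuli

$$
\big|\ln|s|-a\big|<\ell,\qquad a=\ell,3\ell,\dots,(4D^2+1)\ell .
$$

One of them contains no exceptional value, and we fix it. Its preimage in $\Sigma$ consists of at most $D$ annuli. Each has a coordinate $\zeta$ with $s=e^\zeta$, defined modulo $2\pi i\nu$ for some integer $\nu\le D$. We call the closed curve $\operatorname{Re}\zeta=a$ its central loop.

**Logarithmic derivatives.** Let $\lambda_l=\mathrm d\ln\tau_l/\mathrm d\zeta$. We claim that

$$
|\lambda_l|\le10D\qquad\text{for }|\operatorname{Re}\zeta-a|\le\ell-1. \tag{A2}
$$

The unit disc around such a point $\zeta$ embeds in $\Sigma$. By Landau's theorem, whose constant is at least $1/2$ [16], its image under $\ln\tau_l$ contains a disc of radius $|\lambda_l(\zeta)|/3$. If this radius exceeded $\pi D$, the disc would contain $D+1$ points spaced by $2\pi i$. The nonconstant function $\tau_l$ would then take one value $D+1$ times, which is impossible. This proves (A2).

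**Winding numbers.** Let $u_l$ be the winding number of $\tau_l$ along a central loop. By (A2), $|u_l|\le10D^2$. Since $Q$ is single-valued,

$$
0=\oint\mathrm dQ=\sum_l\oint(M_l+sy_l)\lambda_l\,\mathrm d\zeta=2\pi i\,u\cdot M+\sum_ly_l\oint s\lambda_l\,\mathrm d\zeta .
$$

It follows that $|u\cdot M|\le10jD^2\Lambda e^a$. We have $a\le5D^2\ell$, $e^\ell\le(D/\theta)^{13D}$ and $10jD^2\le(D/\theta)^{D^3}$. The last two conditions in (A1) therefore hold, and the hypothesis forces $u_j=0$ on every central loop.

**Variation of $\tau_j$.** The Laurent series $\lambda_j=\sum_qc_qe^{q(\zeta-a)/\nu}$ now has $c_0=0$. By (A2) and Cauchy's estimate, $|c_q|\le10D\eta^{|q|}$. Integrating term by term shows that $\ln\tau_j$ stays within $40D^2\eta$ of a constant on the loop.

The image of the loop under $\tau_j$ thus lies in a disc $|z-z_0|\le80D^2\eta|z_0|$. This disc avoids the origin and subtends an angle of at most $80\pi D^2\eta<\theta/D$ there.

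The function $\tau_j$ is holomorphic on the part of $\Sigma$ where $|s|\le e^a$, and the central loops form the boundary of this part. By the argument principle, $\tau_j$ takes no value there outside the union of these at most $D$ discs.

Lift the segment from $s=1$ to $s=0$ to a path in $\Sigma$ that starts at $\tau^*$. The path ends at a zero $\tau^0$ of $g$. Along it, $\tau_j$ stays in a connected union of at most $D$ discs, so its argument changes by at most $\theta$. ∎

## Appendix B: Proof of Lemma 1

We write the amplitude as a Cauchy integral and move the contour downhill, as in multidimensional steepest descent [17]. The estimate must be uniform over all Gaussian states. For this we use three standard facts about semialgebraic sets.

- **(F1)** A compact set in $\mathbb R^\nu$ defined by $s$ polynomial inequalities of degree at most $d$ has a semialgebraic triangulation of complexity $N=(sd)^{2^{O(\nu)}}$. It has at most $N$ curved simplices, each described by at most $N$ polynomials of degree at most $N$. The bound does not depend on the coefficients [18].
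- **(F2)** A subset of $\mathbb R^\nu$ described by $N\ge2$ polynomials of degree at most $N$ has at most $N^{O(\nu)}$ connected components [18].
- **(F3)** The integral of a closed smooth form over a semialgebraic cycle depends only on the homology class of the cycle [19].

**Step 1: the Cauchy integral.** The Bargmann function of the state is

$$
\psi(z)=\sum_K\langle K|\psi\rangle\frac{z^K}{\sqrt{K!}} .
$$

It is the exponential of a polynomial of degree at most two, and $|\psi(z)|\le e^{|z|^2/2}$.

We may assume that the Hessian of this polynomial has only nonzero principal minors. Indeed, adding a small multiple of the identity achieves this. The perturbed normalized states converge in norm, so (14) passes to the limit.

Put $\rho_l=\sqrt{\max(M_l,1)}$ and define

$$
F(\tau)=\frac{\sqrt{M!}}{\rho^M}\,\tau^{-M}\,\psi(\rho_1\tau_1,\dots,\rho_j\tau_j)=\tau^{-M}e^{Q(\tau)} .
$$

Write $\tau_l=e^{i\varphi_l}$, and let $\mathbb T$ be the torus of real $\varphi$. Stirling's bound gives

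$$
|F|\le(E+1)^j\quad\text{on }\mathbb T. \tag{B1}
$$

The coefficient of $\tau^v$ in $F$ is

$$
\langle M+v|\psi\rangle\prod_l\sqrt{\frac{M_l!\,\rho_l^{2v_l}}{(M_l+v_l)!}} .
$$

Each square root is at most 1, because $M_l$ is a mode of the Poisson distribution with mean $\rho_l^2$.

Let $f(\varphi_j)$ be the average of $F$ over the other angles, and let $S$ be the sum over $d$ in (14). With the normalized measure on the circle, Parseval's identity gives

$$
\int f=\langle M|\psi\rangle,\qquad\int|f|^2\le S. \tag{B2}
$$

**Step 2: localization.** Set $\theta=1/(2TD)$, $\kappa=T^{2^{C_1j}}$ and $\Lambda=3\kappa$, where the constant $C_1$ is fixed in Step 5. Both bounds in (A1) are then at most $T^{\alpha_j}$ with $\alpha_j=2^{O(j)}$. This defines $\alpha_j$, and the hypothesis of Lemma 1 implies that of Lemma 3.

Let $I$ be the set of angles within $3\theta$ of one of the at most $D$ angles $\arg\tau_j^0$ of Lemma 3. Its normalized measure is at most $\theta D$. For real $x$, define

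$$
F_x=F\,e^{\kappa[\cos(\varphi_j-x)-1]},\qquad J(x)=\int_{\mathbb T}F_x\prod_l\frac{\mathrm d\tau_l}{2\pi i\,\tau_l}.
$$

We show that $J(x)$ is very small for $x\notin I$.

**Step 3: lowering the contour.** Fix $x\notin I$ and put $H=\ln|F_x|$. Let $\mathcal N$ be the region where $|\operatorname{Im}\varphi_l|\le\theta$ for all $l$ and $\operatorname{Re}\varphi_j$ is within $2\theta$ of $x$. By Lemma 3, $\max_l|g_l|>3\kappa$ on $\mathcal N$. Moreover,

$$
\frac{\partial\ln F_x}{\partial\varphi_l}=ig_l-\delta_{lj}\,\kappa\sin(\varphi_j-x),
$$

and the sine has modulus at most 2 on $\mathcal N$. Hence $|\nabla H|\ge\kappa$ there.

Multiply the field $-\nabla H/|\nabla H|$ by a smooth cutoff with values in $[0,1]$ that equals 1 on $\mathcal N$ and vanishes near the critical points of $H$. Let $\mathbb T$ flow along this field for time $\theta$. No point moves farther than $\theta$, and $H$ never increases.

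A point that starts with $\varphi_j$ within $\theta$ of $x$ stays in $\mathcal N$, so its value of $H$ falls by at least $\kappa\theta$. Every other point starts with $1-\cos(\varphi_j-x)\ge\theta^2/3$. By (B1), the whole deformed torus satisfies

$$
H\le H_0:=j\ln(E+1)-\kappa\theta^2/3. \tag{B3}
$$

The deformation stays inside $\mathcal U=\{\tau:\frac12\le|\tau_l|^2\le\frac32\text{ for all }l\}$. The $j$-th integer homology group of $\mathcal U$ is $\mathbb Z$, generated by $\mathbb T$.

**Step 4: a contour of controlled size.** The flow may stretch the torus greatly, so we replace its image by another cycle.

In $H$, replace each $\ln|\tau_l|^2$ by its Taylor polynomial in $|\tau_l|^2-1$ of degree $\lceil\log_2(2jE)\rceil$. The resulting function $\tilde H$ satisfies $|\tilde H-H|\le1$ on $\mathcal U$. Also, $|\tau_j|^2\tilde H$ is a real polynomial of degree $O(jT)$.

The compact set

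$$
Y=\{\tau\in\mathcal U:\tilde H\le H_0+1\}
$$

contains the deformed torus, and $H\le H_0+2$ on it. By (F1), it has a triangulation of complexity $N=T^{2^{O(j)}}$.

The simplicial $j$-cycles form the kernel of the boundary matrix. This matrix has at most $N$ columns, each with $j+1$ nonzero entries equal to $\pm1$. By Cramer's rule and Hadamard's inequality, the kernel is spanned over $\mathbb Q$ by integer vectors with entries of modulus at most $(j+1)^{N/2}$.

Since $Y$ contains a cycle homologous to $\mathbb T$ in $\mathcal U$, one of these spanning cycles, say $Z$, is homologous in $\mathcal U$ to a nonzero integer multiple of $\mathbb T$. The integrand of $J(x)$ is a holomorphic form of top degree and is therefore closed. By (F3), $|J(x)|$ is at most the modulus of its integral over $Z$.

On each $j$-simplex, expand $\mathrm d\tau_1\wedge\dots\wedge\mathrm d\tau_j$ into $2^j$ real coordinate forms. The corresponding projections map into a cube of side 3. Almost all of their fibers are finite, and by (F2) these have at most $N^{O(j)}$ points. By the area formula, each simplex contributes at most $N^{O(j)}e^{H_0+2}$. Consequently,

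$$
|J(x)|\le N^{O(j)}(j+1)^{N/2}e^{H_0+2}\le\exp\!\big(T^{2^{C_2j}}-\kappa\theta^2/3\big)\qquad(x\notin I), \tag{B4}
$$

where $C_2$ is absolute and does not depend on $\kappa$.

**Step 5: conclusion.** Let $c_\kappa$ be the mean of $e^{\kappa(\cos\varphi-1)}$ over the circle. The range $|\varphi|\le\kappa^{-1/2}$ alone gives $c_\kappa\ge1/(6\sqrt\kappa)$.

The function $J/c_\kappa$ is the convolution of $f$ with a probability density. By (B2), its mean is $\langle M|\psi\rangle$ and its squared $L^2$ norm is at most $S$. Using Cauchy–Schwarz on $I$ and (B4) outside $I$, we find

$$
|\langle M|\psi\rangle|\le\sqrt{\theta DS}+\delta,\qquad\delta=6\sqrt\kappa\,\exp\!\big(T^{2^{C_2j}}-\kappa\theta^2/3\big).
$$

We have $\theta\ge T^{-(j+2)}$ and $\ln(E+1)\le T$. A sufficiently large absolute constant $C_1$ therefore ensures $2\delta^2\le T^{-1}(E+1)^{-j}$. Since $2\theta D=1/T$, the inequality $|\langle M|\psi\rangle|^2\le2\theta DS+2\delta^2$ gives (14). ∎

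## References

1. S. B. Korolev, E. N. Bashmakova, and T. Yu. Golubeva, *Error correction using squeezed Fock states*, Quantum Inf. Process. (2024).
2. M. S. Winnel, J. J. Guanzon, D. Singh, and T. C. Ralph, Phys. Rev. Lett. **132**, 230602 (2024).
3. S. B. Korolev, E. N. Bashmakova, A. K. Tagantsev, and T. Yu. Golubeva, *Generation of squeezed Fock states by measurement*, arXiv:2312.14643.
4. S. B. Korolev and A. A. Silin, arXiv:2512.23323.
5. J. Fiurášek, arXiv:2510.01951 and arXiv:2604.25910; V. Kuchař and J. Fiurášek, arXiv:2611.36011.
6. L. Turner, M. Guta, and G. Adesso, arXiv:2412.13011, Proposition 13.
7. A. L. Migdall, D. Branning, and S. Castelletto, Phys. Rev. A **66**, 053805 (2002).
8. J. Clausen, H. Hansen, L. Knöll, J. Mlynek, and D.-G. Welsch, arXiv:quant-ph/0007050.
9. K. T. McCusker and P. G. Kwiat, Phys. Rev. Lett. **103**, 163602 (2009).
10. B. L. Glebov, J. Fan, and A. Migdall, *Photon number squeezing in repeated parametric downconversion with ancillary photon-number measurements*, Opt. Express (2014); M. Engelkemeier *et al.*, arXiv:2105.03720.
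11. V. Švarc, J. Hloušek, M. Nováková, J. Fiurášek, and M. Ježek, arXiv:2004.14436.
12. K. R. Motes *et al.*, arXiv:1603.00533.
13. X. Zhou *et al.*, Phys. Rev. Lett. **108**, 243602 (2012).
14. C.-y. Zhang and J. Jing, arXiv:2606.01341.
15. T. Roy, arXiv:2608.23389.
16. L. V. Ahlfors, Trans. Amer. Math. Soc. **43**, 359 (1938).
17. R. Pemantle and M. C. Wilson, *Analytic Combinatorics in Several Variables* (Cambridge University Press, 2013).
18. S. Basu, R. Pollack, and M.-F. Roy, *Algorithms in Real Algebraic Geometry*, 2nd ed. (Springer, 2006), Chaps. 5, 7 and 11; S. Basu, arXiv:1409.1534.
19. T. Ohmoto and M. Shiota, arXiv:1505.03970; A. Huber, arXiv:2204.01402.
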